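\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}

\newcommand{\CC}{\mathbb{C}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{bthm}{Theorem}

\begin{document}

\title{Integral powers of $p$-adic power series and Lubin-Tate periods}
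\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a power series $f$ with constant term $1$ over the ring of integers of $\CC$, the exponents $a\in\CC$ for which $f^a$ is again integral form a group. Hu and Kim asked, in the language of convolution powers of $p$-adic measures, which groups arise in this way. We give the complete list. It consists of all compact subgroups of $\CC$ containing $1$ and of an explicit class of open subgroups. For each of them we determine the optimal bound for $f'(0)$. We also study the field of coefficients: a compact group containing an algebraic exponent outside $\Qp$ can be realised over a closed subfield $K$ of $\CC$ if and only if $K$ is perfectoid.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HK} Hu and Kim constructed analytic flows on Tate algebras by interpolating the convolution powers of a $p$-adic measure. Let $o$ be the ring of integers of $\CC$ and let $\nu$ be an $o$-valued measure on $\Zp$ of total mass $1$. The Amice transform $A_\nu(T)=\int(1+T)^y\,d\nu(y)$ identifies the convolution group of such measures with $1+To[[T]]$. For any $a\in o$ the formal power $A_\nu^a=\exp(a\log A_\nu)$ makes sense, but it need not come from a measure. This leads to the following problem.

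\begin{question}[{\cite[\S 7.1 (2)]{HK}}]
Describe the group
\[\cE_\nu=\{a\in o\mid A_\nu(T)^a\in 1+To[[T]]\}.\]
Which subgroups between $\Zp$ and $o$ occur?
\end{question}

A class of measures with $\cE_\nu=o$ is given in \cite[Prop.\ 6.5]{HK}. Whether a single given exponent is allowed can be tested by means of Witt vectors. This classical criterion underlies the theory of rank one $p$-adic differential equations (cf.\ \cite{Pul}); for rational exponents and series over $\mathbb{Z}$ see also \cite{PS}. Some intermediate groups are implicit in the theory of $p$-divisible groups. If $LT$ is a Lubin-Tate group over a finite extension $L$ of $\Qp$ with period $\Omega$, then $\exp(a\Omega\log_{LT})$ is integral for all $a\in o_L$ by the work of Tate \cite{Tat}. This is the basis of the $p$-adic Fourier theory of Boxall \cite{Box} and Schneider-Teitelbaum \cite{ST}. More generally, every finitely generated $\Zp$-submodule of $\CC$ can be obtained from a one-dimensional formal group of finite height, by the classification of Scholze and Weinstein \cite[Thm.\ B]{SW}.

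We answer the question completely, for every prime $p$. Write $B(s)=\{a\in\CC\mid |a|\leq s\}$ and $\omega=|p|^{1/(p-1)}$.

\begin{bthm}[See Theorem \ref{thm:main} and Corollary \ref{cor:HK}]
A subgroup $\Zp\subseteq M\subseteq o$ is of the form $\cE_\nu$ if and only if there is a real number $\rho\geq 0$ with the following properties:
\begin{enumerate}[(i)]
\item For every $s>\rho$ the image of $M$ in $\CC/B(s)$ has finite order $N_M(s)$.
\item $M$ contains every $a\in\CC$ with $\dist(a,M)\leq\rho$.
\end{enumerate}
If $M=\cE_\nu$, then $\rho=\min(1,\omega/\|\log A_\nu\|)$, where $\|\ \|$ is the supremum of the absolute values of the coefficients. Moreover, for $M$ as above
\[\sup\Big\{\,\Big|\int_{\Zp}y\,d\nu(y)\Big|\ \Big|\ \cE_\nu=M\Big\}=\omega\cdot\exp\Big(\int_\rho^1\frac{ds}{s\,N_M(s)}\Big).\]
\end{bthm}

Thus $\cE_\nu$ is open if $\log A_\nu$ is bounded, and compact otherwise. Every compact subgroup between $\Zp$ and $o$ occurs, including those of infinite rank. For $M=o_L$ the supremum above equals $|\Omega|$, so the Lubin-Tate series are extremal.

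The period $\Omega$ is transcendental over $\Qp$ unless $L=\Qp$. It is therefore natural to ask how large the field of coefficients has to be.

\begin{bthm}[See Theorems \ref{thm:descent} and \ref{thm:nonperf}]
Let $K$ be a closed subfield of $\CC$.
\begin{enumerate}[(i)]
\item If $K$ is perfectoid, then every $G_K$-stable group $M$ as above is of the form $\cE_\nu$ for an $o_K$-valued measure $\nu$.
\item If $K$ is not perfectoid, $\nu$ is $o_K$-valued and $\cE_\nu$ contains an element of $\overline{\Qp}\setminus\Qp$, then $\cE_\nu$ is open.
\end{enumerate}
\end{bthm}

We do not know whether the exponent in (ii) may be replaced by an arbitrary element of $\CC\setminus\Qp$. For discretely valued $K$ it may, see Corollary \ref{cor:rigid}.

The restrictions on $\cE_\nu$ come from one observation. Each zero $t$ of $\log f$ defines a character $a\mapsto f^a(t)$ of the group of exponents, and a trace computation shows that the zeros in a closed disc produce every character of a certain quotient of this group equally often. This gives the finiteness in (i) and the bound for the first moment. If the group has rank at least two, it also forces Galois conjugate zeros to lie further apart than ramification theory permits over a non-perfectoid field.

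For the construction we approximate $M$ by the groups $M+B(s)$. Modulo $B(s)$ each of them is a subgroup of some $o_L/\pi_L^no_L$, with $L$ depending on $s$, and it is realised by a subdisc in a quotient of the Lubin-Tate group of $L$. No compatibility between these series is needed, because Witt vectors allow us to place countably many series side by side in a single one.

Section \ref{sec:exponents} contains the necessary conditions. In Section \ref{sec:LT} we treat the groups $M+B(s)$, and Section \ref{sec:class} is devoted to the proofs of the two theorems. The required estimate from ramification theory is proved in the Appendix.

\section{Notation}

We normalize the absolute value of $\CC$ by $|p|=p^{-1}$, write $\mm$ for the maximal ideal of $o$, and put $B^-(s)=\{a\in\CC\mid |a|<s\}$. The real logarithm is denoted by $\ln$, and $\NN$ contains $0$.

For $g=\sum g_kT^k\in\CC[[T]]$ and $0<r\leq 1$ let $|g|_r=\sup_k|g_k|r^k\in[0,\infty]$ and $\|g\|=|g|_1$. Since $|k!|\geq\omega^k$, we have
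\begin{equation}\label{f:exp}
|\exp(g)|_r\leq 1\qquad\text{if } g(0)=0\text{ and }|g|_r\leq\omega.
\end{equation}
Let $\cR^+\subseteq\CC[[T]]$ be the ring of series converging on $\mm$. For $0\neq g\in\cR^+$ and $r<1$ let $d_g(r)$ be the number of zeros of $g$ in $B(r)$. Zeros are always counted with multiplicity. By the theory of Newton polygons, $\|g\|=\sup_{z\in\mm}|g(z)|$, and $\ln|g|_r$ is a continuous, piecewise affine function of $\ln r$ with right derivative
\begin{equation}\label{f:slope}
\frac{d\ln|g|_r}{d\ln r}=d_g(r).
\end{equation}

Let $G=\Gal(\overline{\Qp}/\Qp)$, acting on $\CC$, and let $G^u$ be its ramification subgroups in the upper numbering. A closed subfield $K$ of $\CC$ is the completion of $K\cap\overline{\Qp}$ (\cite[Thm.\ 1]{IZ}). We write $o_K$, $\mm_K$ and $G_K$ for its ring of integers, its maximal ideal and the subgroup of $G$ fixing it. The field $K$ is \textbf{perfectoid} if its valuation is not discrete and the Frobenius of $o_K/p$ is surjective. We shall use two known facts.
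\begin{enumerate}
\item[(P1)] Let $K$ be perfectoid and $K'/K$ a finite Galois extension with group $\Delta$. Then $K'$ is perfectoid, and $\mm_{K'}$ kills the cokernel of
\[o_{K'}\otimes_{o_K}o_{K'}\to\prod_{\sigma\in\Delta}o_{K'},\qquad x\otimes y\mapsto(x\sigma(y))_\sigma.\]
This is almost purity for fields, see \cite[\S 6.6]{GR} and \cite[\S\S 3, 5]{Sch}.
\item[(P2)] If $K$ is not perfectoid, then $K$ is fixed by $G^u$ for some $u$. Indeed, an algebraic extension of $\Qp$ of infinite conductor is deeply ramified (\cite[\S 2]{CG}), and then its completion is perfectoid (\cite[\S 6.6]{GR}).
\end{enumerate}

\section{Groups of exponents}\label{sec:exponents}

\subsection{Admissible subgroups of $\CC$}

For a subgroup $M\subseteq\CC$ and $s>0$ we put $N_M(s)=[M:M\cap B(s)]$, which may be infinite.

\begin{definition}
A subgroup $M\subseteq\CC$ is \textbf{admissible} of \textbf{radius} $\rho\geq0$ if
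\begin{enumerate}
\item[(A1)] $N_M(s)<\infty$ for all $s>\rho$, and
\item[(A2)] $M=\bigcap_{s>\rho}(M+B(s))$, i.e., $M$ contains every $a$ with $\dist(a,M)\leq\rho$.
\end{enumerate}
\end{definition}

Such a group is bounded and closed, hence a $\Zp$-module, and it contains $B(\rho)$. As $B(\rho)/B(s)$ is infinite for $s<\rho$, we have $N_M(s)=\infty$ for these $s$. So the radius is determined by $M$. The admissible groups of radius $0$ are the closed and totally bounded ones, i.e., the compact subgroups of $\CC$.

\begin{definition}
The \textbf{capacity} of an admissible group $M\neq0$ is defined by
\[\ln\capa(M)=\ln S-\int_0^S\frac{ds}{s\,N_M(s)},\]
where $S$ is any real number with $M\subseteq B(S)$ and $1/\infty=0$.
\end{definition}

This does not depend on $S$. The integral converges because $N_M(s)\geq N_{\Zp a}(s)\geq|a|/s$ for $0\neq a\in M$. We have $\capa(cM)=|c|\capa(M)$ for $c\in\CC^\times$, as well as $\capa(B(\rho))=\rho$ and $\capa(\Zp)=\omega$.

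\begin{lemma}\label{lem:cap}
Let $M\neq 0$ be admissible of radius $\rho$.
\begin{enumerate}[(i)]
\item If $M'\supseteq M$ is admissible, then $\capa(M')\geq\capa(M)$, with equality only if $M'=M$.
\item For $s>\rho$ the group $M+B(s)$ is admissible of radius $s$, and its capacity tends to $\capa(M)$ for $s\to\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in (i) follows from $N_{M'}\geq N_M$. In the case of equality these functions agree almost everywhere. Then the radii agree, and $M+B(s)=M'+B(s)$ for almost all $s>\rho$, whence $M=M'$ by (A2). The group in (ii) is a finite union of cosets of $B(s)$, so it is admissible of radius $s$. Its function $N$ coincides with $N_M$ on $[s,\infty)$ and is infinite below $s$, which gives the limit.
\end{proof}

\subsection{The zeros of the logarithm}

It is convenient to work with $\ell=\log f$ instead of $f$.

\begin{definition}
For $\ell\in T\CC[[T]]$ and $a\in\CC$ put $e_a=\exp(a\ell)\in1+T\CC[[T]]$. The \textbf{group of exponents} of $\ell$ is
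\[E(\ell)=\{a\in\CC\mid e_a\in o[[T]]\}.\]
\end{definition}

This is a subgroup of $\CC$. It is closed because the coefficients of $e_a$ are polynomials in $a$. We have $\cE_\nu=E(\log A_\nu)\cap o$, and
\[E(c\ell)=c^{-1}E(\ell)\quad(c\in\CC^\times),\qquad E(\sigma\ell)=\sigma E(\ell)\quad(\sigma\in G).\]
Every $t\in\mm$ defines a character
\[\chi_t\colon E(\ell)\to1+\mm,\qquad a\mapsto e_a(t).\]

\begin{proposition}\label{prop:zeros}
Let $0\neq\ell\in T\cR^+$, let $M\subseteq E(\ell)$ be a subgroup and let $r\in p^{\QQ}$ with $r<1$. Denote by $t_1,\ldots,t_d$ the zeros of $\ell$ in $B(r)$ and put
\[A=M/\big(M\cap B^-(\omega/|\ell|_r)\big).\]
Then $A$ is finite, each $\chi_{t_j}$ induces a character of $A$, and every character $A\to\CC^\times$ is obtained from exactly $d/\#A$ indices $j$.
\end{proposition}
\begin{proof}
Put $R=|\ell|_r$. Let $\mathcal{A}$ and $\mathcal{B}$ be the Tate algebras of the discs $|X|\leq R$ and $|T|\leq r$, respectively. By Weierstrass division the map $X\mapsto\ell$ makes $\mathcal{B}$ a free $\mathcal{A}$-module of rank $d$. The derivation $\partial=(\ell')^{-1}\frac{d}{dT}$ of the fraction field of $\mathcal{B}$ extends $\frac{d}{dX}$. Since we are in characteristic zero, it commutes with the trace $\Tr\colon\mathcal{B}\to\mathcal{A}$.

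Let $a\in M$. Then $e_a\in\mathcal{B}$ and $\partial e_a=ae_a$. Hence $y=\Tr(e_a)\in\mathcal{A}$ satisfies $y'=ay$, so that $y=y(0)\exp(aX)$. The value $y(0)$ is the trace of $e_a$ on $\mathcal{B}/\ell\mathcal{B}$, i.e.,
\[y(0)=\sum_{j=1}^d\chi_{t_j}(a).\]
If $|a|R\geq\omega$, then $\exp(aX)\notin\mathcal{A}$, because $|(p^i)!|=\omega^{p^i-1}$ for all $i$. Therefore $y(0)=0$. If $|a|R<\omega$, then the series $\sum(a\ell)^k/k!$ converges in $\mathcal{B}$, and $\chi_{t_j}(a)=1$ for all $j$.

Thus the $\chi_{t_j}$ are characters of $A$, and
\[\sum_{j=1}^d\chi_{t_j}(a)\chi_{t_j}(b)^{-1}=d\cdot\delta_{a,b}\qquad\text{for }a,b\in A.\]
It follows that the vectors $(\chi_{t_j}(a))_j\in\CC^d$, for $a\in A$, are linearly independent. So $A$ is finite, and $\sum_j\chi_{t_j}$ is $d/\#A$ times the character of the regular representation.
\end{proof}

\begin{corollary}\label{cor:necessary}
For $0\neq\ell\in T\cR^+$ the group $E=E(\ell)$ is admissible of radius $\rho=\omega/\|\ell\|$. If $E\neq0$, then
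\begin{equation}\label{f:schwarz}
|\ell'(0)|\cdot\capa(E)\leq\omega.
\end{equation}
\end{corollary}
\begin{proof}
The function $s(r)=\omega/|\ell|_r$ is a decreasing homeomorphism from $(0,1)$ onto $(\rho,\infty)$, as $\ell(0)=0$. By Proposition \ref{prop:zeros} we have
\begin{equation}\label{f:Nd}
N_E(s(r))\leq d_\ell(r)
\end{equation}
for $r\in p^{\QQ}$. The same then holds for all $r<1$, because the left hand side is non-decreasing in $r$ and $d_\ell$ is right continuous. This proves (A1).

Let $\dist(a,E)\leq\rho$ and $r<1$. Choose $a'\in E$ with $|a-a'|\leq s(r)$. By \eqref{f:exp} the series $e_a=e_{a'}e_{a-a'}$ satisfies $|e_a|_r\leq1$. Letting $r$ tend to $1$ we get $a\in E$, which is (A2).

For \eqref{f:schwarz} we may assume $\ell'(0)\neq0$. Choose $r_0$ so small that $|\ell|_{r_0}=|\ell'(0)|r_0$ and that $E\subseteq B(S)$ for $S=s(r_0)$. Substituting $s=s(r)$ and using \eqref{f:slope} and \eqref{f:Nd} we obtain
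\[\ln S-\ln\capa(E)=\int_\rho^S\frac{ds}{s\,N_E(s)}=\int_{r_0}^1\frac{d_\ell(r)}{N_E(s(r))}\,\frac{dr}{r}\geq-\ln r_0.\]
Hence $\capa(E)\leq Sr_0=\omega/|\ell'(0)|$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $f\in1+To[[T]]$. If some coefficient of $f-1$ is a unit, then $E(\log f)\cap o=\Zp$. In particular, if $\nu$ takes values in a discretely valued field, then $\cE_\nu$ is either $\Zp$ or open.
\end{corollary}
\begin{proof}
The series $f-1$ has a finite number $d_0$ of zeros in $\mm$, and $f\colon\mm\to1+\mm$ is surjective. So $\ell=\log f$ is unbounded. Apply Proposition \ref{prop:zeros} to $M=E=E(\ell)$. A character $\chi_t$ is trivial on $1$ only if $f(t)=1$. Therefore $\Zp+(E\cap B^-(s))$ has index at most $d_0$ in $E$ for arbitrarily small $s$. As $\Zp$ is closed, we get $[E:\Zp]\leq d_0$ and thus $E\subseteq\Qp$.

If $f$ has coefficients in a discretely valued field and no coefficient of $f-1$ is a unit, then $\|f-1\|<1$. In this case $\log f$ is bounded, and $E(\log f)$ is open by \eqref{f:exp}.
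\end{proof}

\subsection{Witt vectors}\label{sec:Witt}

We identify the ring $W(\CC)$ of $p$-typical Witt vectors with the product ring $\CC^{\NN}$ by means of the ghost components
\[w_k=x_0^{p^k}+px_1^{p^{k-1}}+\ldots+p^kx_k,\]
and we call the $x_i$ the Witt coordinates of $w=(w_k)_k$. Then $W(o)$ is a subring of the $\CC$-algebra $\CC^{\NN}$. For $w\in\CC^{\NN}$ put
\[E(w)=\{a\in\CC\mid aw\in W(o)\}.\]
To $\ell=\sum\ell_kT^k\in T\CC[[T]]$ and an integer $m\geq1$ prime to $p$ we attach the vector $w^{(m)}(\ell)=(p^k\ell_{mp^k})_{k\in\NN}$. For any subfield $K\subseteq\CC$ this gives a bijection between $TK[[T]]$ and the families $(w^{(m)})_{p\nmid m}$ in $K^{\NN}$. The following is the classical Artin-Hasse decomposition (cf.\ \cite{Pul}).

\begin{lemma}\label{lem:AH}
We have $E(\ell)=\bigcap_{p\nmid m}E(w^{(m)}(\ell))$.
\end{lemma}
\begin{proof}
Let $AH(T)=\exp(\sum_jT^{p^j}/p^j)\in1+T+T^2\Zp[[T]]$ be the Artin-Hasse series, and let $x_{m,i}$ be the Witt coordinates of $aw^{(m)}(\ell)$. Comparing logarithms we find
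\[\exp(a\ell)=\prod_{p\nmid m}\prod_{i\geq0}AH(x_{m,i}T^{mp^i}).\]
This is integral if all $x_{m,i}$ are. Otherwise, take $mp^i$ minimal with $x_{m,i}\notin o$. Then the coefficient of $T^{mp^i}$ lies in $x_{m,i}+o$.
\end{proof}

\begin{corollary}\label{cor:intersection}
For any sequence $\lambda_1,\lambda_2,\ldots$ in $TK[[T]]$ there exists $\ell\in TK[[T]]$ with $E(\ell)=\bigcap_jE(\lambda_j)$ and $\ell'(0)=\lambda_1'(0)$.
\end{corollary}
\begin{proof}
Index the countably many vectors $w^{(m)}(\lambda_j)$ by the positive integers prime to $p$ in such a way that $w^{(1)}(\lambda_1)$ receives the index $1$. The corresponding series $\ell$ has the required properties by Lemma \ref{lem:AH}.
\end{proof}

\section{Quotients of Lubin-Tate groups}\label{sec:LT}

Let $L\subseteq\CC$ be a finite extension of $\Qp$ with uniformiser $\pi$ and residue field of order $q$. Let $LT$ be the Lubin-Tate formal $o_L$-module with $[\pi](Z)=\pi Z+Z^q$. Its torsion points of exact order $\pi^j$ have absolute value
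\[r_j=|\pi|^{1/((q-1)q^{j-1})}\qquad(j\geq1).\]
The series $[\pi]$ maps $B^-(r_{j+1})$ into $B^-(r_j)$, and $|\log_{LT}(z)|=|z|$ for $|z|<r_1$. Since $\log_{LT}\circ[\pi^n]=\pi^n\log_{LT}$, it follows that
\begin{equation}\label{f:logbound}
|\log_{LT}(z)|<r_1|\pi|^{-n}\qquad\text{for }|z|<r_{n+1}.
\end{equation}
We recall from \cite[\S 1]{Box} and \cite[\S 3]{ST} that there is a period $\Omega\in o$ with the following properties:
\begin{enumerate}
\item[(F1)] $|\Omega|=\omega/r_1$.
\item[(F2)] For $a\in o_L$ the series $\eta(a,Z)=\exp(a\Omega\log_{LT}(Z))$ lies in $1+Zo[[Z]]$. It defines a homomorphism from $LT$ to the formal multiplicative group.
\item[(F3)] For each $j\geq1$ the pairing $o_L/\pi^jo_L\times LT[\pi^j]\to\mu_{p^\infty}$, $(a,\tau)\mapsto\eta(a,\tau)$, is perfect.
\end{enumerate}

\begin{proposition}\label{prop:block}
Let $n\geq1$, let $\pi^no_L\subseteq\Lambda\subseteq o_L$ be a subgroup and put $M=\Lambda+B(|\pi|^n)$. Then there exists $\ell\in T\cR^+$ with
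\[E(\ell)=M\qquad\text{and}\qquad|\ell'(0)|=\omega/\capa(M).\]
\end{proposition}
\begin{proof}
Let $H\subseteq LT[\pi^n]$ be the annihilator of $\Lambda$. Following Lubin \cite{Lub} we consider
\[h(Z)=\prod_{\tau\in H}(Z+_{LT}\tau)\in Zo[[Z]].\]
This series is invariant under translation by $H$, and it is congruent to $Z^{\#H}$ modulo an element of $\mm$. So $o[[Z]]$ is free over $o[[h]]$ with basis $1,Z,\ldots,Z^{\#H-1}$. As $H$ acts faithfully, Galois theory for the fraction fields shows that $o[[Z]]^H=o[[h]]$.

For $a\in\Lambda$ the series $\eta(a,Z)$ is $H$-invariant by (F2). Hence $\eta(a,Z)=f_a(h(Z))$ with $f_a\in1+To[[T]]$. Put $\lambda=\pi^{-n}\log f_{\pi^n}\in T\cR^+$. Then $\lambda\circ h=\Omega\log_{LT}$, and therefore $f_a=\exp(a\lambda)$ for all $a\in\Lambda$. Choose $c\in\mm$ with $|c|=r_{n+1}^{\#H}$ and define
\[\ell(T)=\lambda(cT).\]
By construction $\Lambda\subseteq E(\ell)$.

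The map $h\colon\mm\to\mm$ is surjective, and $|h(z)|=|z|^{\#H}$ for $|z|\geq r_{n+1}$. So every point of $B^-(|c|)$ is the image of a point of $B^-(r_{n+1})$. Now \eqref{f:logbound} and (F1) give $\|\ell\|\leq\omega|\pi|^{-n}$. By \eqref{f:exp} we get $B(|\pi|^n)\subseteq E(\ell)$. Altogether $M\subseteq E(\ell)$.

Next we compute $\ell'(0)$. For $1\leq j\leq n$ put $H_j=H\cap LT[\pi^j]$. By (F3) its order is $[o_L:\Lambda+\pi^jo_L]$. For $|\pi|^j\leq s<|\pi|^{j-1}$ we thus have
\[N_M(s)=[\Lambda:\Lambda\cap\pi^jo_L]=q^j/\#H_j.\]
Since $r_j/r_{j+1}=|\pi|^{1/q^j}$, this yields
\[\capa(M)=\prod_{j=1}^n|\pi|^{\#H_j/q^j}=\prod_{j=1}^n\Big(\frac{r_j}{r_{j+1}}\Big)^{\#H_j}.\]
On the other hand $h'(0)=\prod_{0\neq\tau\in H}\tau$. For $0\neq\tau\in H$ the quotient $r_{n+1}/|\tau|$ is the product of the $r_{j+1}/r_j$ over those $j\leq n$ with $\tau\in H_j$. Hence
\[|\ell'(0)|=|\Omega|\,r_{n+1}\prod_{0\neq\tau\in H}\frac{r_{n+1}}{|\tau|}=|\Omega|\,r_1\prod_{j=1}^n\Big(\frac{r_{j+1}}{r_j}\Big)^{\#H_j}=\frac{\omega}{\capa(M)}.\]
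By Corollary \ref{cor:necessary} the group $E(\ell)$ is admissible with $\capa(E(\ell))\leq\capa(M)$. Lemma \ref{lem:cap}(i) now shows that $E(\ell)=M$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Coefficients in $\CC$}

\begin{theorem}\label{thm:main}
Let $M\subseteq\CC$ be a subgroup containing $1$. There exists $1\neq f\in1+To[[T]]$ with $E(\log f)=M$ if and only if $M$ is admissible. In this case
\[\sup\{\,|f'(0)|\mid f\in1+To[[T]],\ E(\log f)=M\}=\frac{\omega}{\capa(M)}.\]
\end{theorem}
\begin{proof}
For $1\neq f\in1+To[[T]]$ we have $0\neq\log f\in T\cR^+$. So the necessity of the condition and the upper bound follow from Corollary \ref{cor:necessary}.

For the converse it suffices to find, for every admissible $M\neq0$, series $\ell\in T\CC[[T]]$ with $E(\ell)=M$ and with $|\ell'(0)|$ arbitrarily close to $\omega/\capa(M)$. Indeed, if $1\in M$, then $f=\exp(\ell)$ is integral and $f'(0)=\ell'(0)$. This claim is invariant under scaling. We may therefore assume that $M\subseteq po$, so that its radius $\rho$ is less than $1$.

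Choose a sequence $1>s_1>s_2>\ldots$ in $p^{\QQ}$ converging to $\rho$, and put $M_i=M+B(s_i)$. The group $M_i/B(s_i)$ is finite, and $\overline{\Qp}$ is dense in $\CC$. Hence there is a finite extension $L$ of $\Qp$ which contains representatives of all its elements and satisfies $s_i=|\pi|^n$ for some $n\geq1$. Then $M_i=\Lambda+B(|\pi|^n)$ with $\Lambda=M_i\cap o_L$. Proposition \ref{prop:block} provides $\lambda_i$ with $E(\lambda_i)=M_i$ and $|\lambda_i'(0)|=\omega/\capa(M_i)$. By Corollary \ref{cor:intersection} and (A2) there is a series $\ell$ with
\[E(\ell)=\bigcap_iM_i=M\qquad\text{and}\qquad|\ell'(0)|=\omega/\capa(M_1).\]
Since $s_1$ can be taken arbitrarily close to $\rho$, we conclude by Lemma \ref{lem:cap}(ii).
\end{proof}

\begin{corollary}\label{cor:HK}
The groups $\cE_\nu$ are precisely the admissible groups $M$ with $\Zp\subseteq M\subseteq o$. The radius of $\cE_\nu$ is $\min(1,\omega/\|\log A_\nu\|)$. The supremum of $|\int y\,d\nu(y)|$ over all $\nu$ with $\cE_\nu=M$ is $\omega/\capa(M)$.
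\end{corollary}
\begin{proof}
Put $E=E(\log A_\nu)$. If $\|\log A_\nu\|\leq\omega$, then $\cE_\nu=o$ by \eqref{f:exp}. Otherwise $E$ is admissible of radius $\rho=\omega/\|\log A_\nu\|<1$, and $E\cap o$ inherits (A1) and (A2) with the same $\rho$. We have $\int y\,d\nu(y)=A_\nu'(0)$, and $\capa(\cE_\nu)\leq\capa(E)$ if $A_\nu\neq1$. As every element of $1+To[[T]]$ is an Amice transform, the remaining assertions follow from Theorem \ref{thm:main}.
\end{proof}

\begin{example}
For every null sequence $(a_i)_i$ in $o$, the closed subgroup generated by $1$ and the $a_i$ is compact. Hence it is of the form $\cE_\nu$. The following closed subgroups of $o$ are not of this form:
\begin{enumerate}[(i)]
\item the ring of integers of the completed maximal unramified extension of $\Qp$, which is neither compact nor open;
\item the open group $\Zp+\mm$, for which (A1) requires $\rho\geq1$ and (A2) requires $\rho<1$.
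\end{enumerate}
\end{example}

\subsection{Descent}

If $f$ has coefficients in a closed subfield $K$, then $E(\log f)$ is $G_K$-stable. For perfectoid fields there is no further restriction.

\begin{theorem}\label{thm:descent}
Let $K\subseteq\CC$ be perfectoid and let $M$ be a $G_K$-stable admissible group containing $1$. Then $M=E(\log f)$ for some $f\in1+To_K[[T]]$.
\end{theorem}
\begin{proof}
It is enough to find, for each $b\notin M$, a vector $v\in K^{\NN}$ with
\begin{equation}\label{f:separate}
M\subseteq E(v)\qquad\text{and}\qquad b\notin E(v).
\end{equation}
Indeed, the sets $E(v)$ are closed and $\CC$ is a separable metric space, so $M$ is then the intersection of countably many of them. By Lemma \ref{lem:AH} we obtain $\ell\in TK[[T]]$ with $E(\ell)=M$, and we take $f=\exp(\ell)$.

We first achieve \eqref{f:separate} over a finite extension of $K$. By Theorem \ref{thm:main} there is $\lambda\in T\cR^+$ with $E(\lambda)=M$. For $c\in\mm$ with $|c|$ close to $1$, the group $E(\lambda(cT))$ still contains $M$ but not $b$. The coefficients of $\lambda(cT)$ tend to zero. Choose $S$ with $M\cup\{b\}\subseteq B(S)$, and choose a polynomial $\mu\in T\overline{\Qp}[T]$ with $\|\mu-\lambda(cT)\|\leq\omega/S$. By \eqref{f:exp} the groups $E(\mu)$ and $E(\lambda(cT))$ have the same intersection with $B(S)$. Hence one of the vectors $w=w^{(m)}(\mu)$ satisfies \eqref{f:separate}. It has entries in a finite Galois extension $K'$ of $K$, with group $\Delta$, say.

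Since $M$ is $G_K$-stable, we have $M\subseteq E(\sigma w)$ for all $\sigma\in\Delta$. For $y\in W(o_{K'})$ put
\[v_y=\sum_{\sigma\in\Delta}\sigma(y)\,\sigma(w)\in K^{\NN}.\]
Then $M\subseteq E(v_y)$, because $W(o)$ is a ring. We claim that $b\notin E(v_y)$ for some $y$.

Let $k$ be minimal such that the $k$-th Witt coordinate $\beta_\sigma$ of $b\,\sigma(w)$ is non-integral for some $\sigma=\sigma_0$. In the ring $W_{k+1}(\CC)$ of truncated Witt vectors we have
\[b\,\sigma(w)\equiv V^k[\beta_\sigma]\mod W_{k+1}(o)\qquad\text{for all }\sigma,\]
where $V^k[\beta]$ is the vector with ghost components $(0,\ldots,0,p^k\beta)$. Writing $y_k$ for the $k$-th ghost component of $y$, we obtain
\[b\,v_y\equiv V^k\Big[\sum_\sigma\sigma(y_k)\beta_\sigma\Big]\mod W_{k+1}(o).\]
The field $K'$ is perfectoid by (P1). So every $z\in o_{K'}$ is of the form $y_k$: the equation $x_0^{p^k}+px_1^{p^{k-1}}+\ldots+p^kx_k=z$ can be solved successively for $x_0,\ldots,x_k\in o_{K'}$.

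If the claim were false, we would thus have $\sum_\sigma\sigma(z)\beta_\sigma\in o$ for all $z\in o_{K'}$. Let $\epsilon\in\mm_{K'}$. By (P1) there are finitely many $z_i,z_i'\in o_{K'}$ with $\sum_iz_i'\sigma(z_i)=\epsilon\,\delta_{\sigma,\sigma_0}$. Then
\[\epsilon\beta_{\sigma_0}=\sum_iz_i'\sum_\sigma\sigma(z_i)\beta_\sigma\in o.\]
As $|\epsilon|$ can be arbitrarily close to $1$, this contradicts $|\beta_{\sigma_0}|>1$.
\end{proof}

\subsection{The non-perfectoid case}

\begin{theorem}\label{thm:nonperf}
Let $K\subseteq\CC$ be a closed subfield and let $a\in\overline{\Qp}\setminus\Qp$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is perfectoid.
\item There exists $f\in1+To_K[[T]]$ such that $f^a$ is integral and $E(\log f)$ is not open.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, apply Theorem \ref{thm:descent} to the $\Zp$-module generated by $1$ and the conjugates of $a$.

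Now let $f$ be as in (ii) and suppose that $K$ is not perfectoid. By \eqref{f:exp} the series $\ell=\log f$ is unbounded. By (P2) we can fix an integer $k\geq2$ such that $G^{k-1}$ fixes $K$ and $a$. Then $G^{k-1}$ fixes the coefficients of $\ell$ and of all $e_b$ with
\[b\in M:=\Zp+\Zp a\subseteq E(\ell).\]
All norms on $\Qp^2$ are equivalent, so there is $\kappa>0$ with $|x+ya|\geq\kappa\max(|x|,|y|)$ for $x,y\in\Zp$. It follows that
\begin{equation}\label{f:ranktwo}
N_M(s)\geq(\kappa/s)^2\qquad\text{for all }s>0.
\end{equation}

Let $n>k$, let $\zeta$ be a primitive $p^n$-th root of unity, and let $\chi$ be the character of $M/p^nM$ with $\chi(1)=\zeta$ and $\chi(a)=1$. Choose $g\in G^k$ with $g(\zeta)=\zeta^{1+p^k}$ (cf.\ the Appendix). Since $\ell$ is unbounded, there is $r\in p^{\QQ}$, $r<1$, with $M\cap B^-(\omega/|\ell|_r)\subseteq p^nM$. Let $P$ be the monic polynomial whose roots are those zeros $t$ of $\ell$ in $B(r)$ for which $\chi_t$ restricts to $\chi$ on $M$. By Proposition \ref{prop:zeros} it is not constant. We fix a root $t$ of $P$.

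For $\sigma\in G^{k-1}$ and $z\in\mm$ we have $\chi_{\sigma z}=\sigma\circ\chi_z$ on $M$. So $P$ is fixed by all $\sigma\in G^{k-1}$ with $\sigma(\zeta)=\zeta$, and the roots of $gP$ are the zeros of $\ell$ in $B(r)$ with character $\chi^{1+p^k}\neq\chi$. We estimate
\[\Sigma=\sum_{(gP)(t')=0}\ln\frac{r}{|t'-t|}=\ln\frac{r^{\deg P}}{|(gP)(t)|}\]
in two ways.

Applying Lemma \ref{lem:ram} to the coefficients of $P$ we get
\[|(gP)(t)|=|(gP-P)(t)|\leq|gP-P|_r\leq|p|^{p^{k-n}}|P|_r=|p|^{p^{k-n}}r^{\deg P},\]
and therefore
\begin{equation}\label{f:lower}
\Sigma\geq p^{k-n}\ln p.
\end{equation}

For the upper bound write $\Sigma=\int_0^rm(\varrho)\frac{d\varrho}{\varrho}$, where $m(\varrho)$ is the number of roots of $gP$ in $t+B(\varrho)$. Put $\tilde\ell(T)=\ell(t+T)\in T\cR^+$. For $b\in M$ we have $\exp(b\tilde\ell)=e_b(t+T)/e_b(t)$, since both sides solve $y'=b\tilde\ell'y$ with $y(0)=1$. Hence $M\subseteq E(\tilde\ell)$, and for $\varrho\leq r$ the number $m(\varrho)$ counts the zeros of $\tilde\ell$ in $B(\varrho)$ whose character, formed with respect to $\tilde\ell$, is $\chi^{p^k}$.

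Let $\varrho\in p^{\QQ}$ with $\varrho\leq r$ and $m(\varrho)\neq0$, and put $s(\varrho)=\omega/|\tilde\ell|_\varrho$. By Proposition \ref{prop:zeros} the character $\chi^{p^k}$ is trivial on $M\cap B^-(s(\varrho))$. It is not trivial on $p^{n-k-1}$. Together with the count in that proposition and \eqref{f:ranktwo} this gives
\[s(\varrho)\leq p^{k+1-n}\qquad\text{and}\qquad m(\varrho)\leq\frac{d_{\tilde\ell}(\varrho)}{N_M(s(\varrho))}\leq\kappa^{-2}s(\varrho)^2\,d_{\tilde\ell}(\varrho).\]
Since $s$ is continuous while $m$ and $d_{\tilde\ell}$ are right continuous step functions, the resulting bounds for $s(\varrho)$ and $m(\varrho)$ hold for every $\varrho\leq r$ with $m(\varrho)\neq0$. Substituting $s=s(\varrho)$ and using \eqref{f:slope} we arrive at
\[\Sigma\leq\kappa^{-2}\int_0^{p^{k+1-n}}s\,ds=\frac{p^{2(k+1-n)}}{2\kappa^2}.\]
As $k$ and $\kappa$ do not depend on $n$, this contradicts \eqref{f:lower} for large $n$.
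\end{proof}

\appendix

\section{A ramification estimate}

Let $n>k\geq2$ and let $\zeta$ be a primitive $p^n$-th root of unity. Recall from \cite[Ch.\ IV, \S 4]{Ser} that, for $k-1<u\leq k$, the image of $G^u$ in $\Gal(\Qp(\zeta)/\Qp)=(\mathbb{Z}/p^n)^\times$ is the group of classes congruent to $1$ modulo $p^k$. It has order $p^{n-k}$.

\begin{lemma}\label{lem:ram}
Let $y\in\CC$ be fixed by $U=\{\sigma\in G^{k-1}\mid\sigma(\zeta)=\zeta\}$. Then
\[|g(y)-y|\leq|p|^{p^{k-n}}|y|\qquad\text{for all }g\in G^k.\]
\end{lemma}
\begin{proof}
The subgroup $U$ is closed and normal in $G$. By the Ax-Sen-Tate theorem and continuity we may assume that $y\neq0$ lies in a finite Galois extension $F$ of $\Qp$ which contains $\zeta$ and is fixed by $U$. Let $\mathcal{G}=\Gal(F/\Qp)$ and let $e=\#\mathcal{G}^0$ be the ramification index.

For $k-1<u\leq k$ the group $\mathcal{G}^u$ is the image of $G^u$. An element of $G^u$ fixing $\zeta$ lies in $U$ and so acts trivially on $F$. Hence $\#\mathcal{G}^u=p^{n-k}$, and the Herbrand function of $F/\Qp$ satisfies
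\[\psi(k)=\int_0^k[\mathcal{G}^0:\mathcal{G}^u]\,du\geq e\,p^{k-n}.\]
The image of $g$ lies in $\mathcal{G}^k=\mathcal{G}_i$, where $i\geq1$ is the least integer with $i\geq\psi(k)$. Thus $g(x)/x\equiv1\bmod\mm_F^i$ when $x$ is a uniformiser or a unit of $F$, and therefore for all $x\in F^\times$. We conclude that $|g(y)/y-1|\leq|p|^{i/e}\leq|p|^{p^{k-n}}$.
\end{proof}

\end{document}
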